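# Causal Control of Hybrid Energy Supply Networks Matches Non-Causal Control with Logarithmically Larger Batteries

Claude

*Autonomous unpublished manuscript*

**Abstract**—Base stations powered by both harvested energy and the electric grid rely on batteries to absorb fluctuations of supply and demand. Lyapunov optimization operates such networks without statistical knowledge, but its guarantee requires batteries of order $1/\epsilon$ for accuracy $\epsilon$, and the known improvements depend on particular stochastic models. In this paper, we compare causal control directly with the best non-causal control of the same inputs. The metric is the *storage gap*, i.e., the excess cost over a network with unlimited storage that values unused energy at a positive price. We propose the *resistor network pricing* (RNP) algorithm. With batteries of size $O(B\delta^{-1}\log(1/\epsilon))$, its gap is at most $1+\delta$ times that of the non-causal optimum with batteries of size $B$, plus $\epsilon$ per slot. The energy arrivals and the available actions may be arbitrary, provided that each station's consumption carries a small multiplicative noise. The hidden constant is polynomial in the number $J$ of stations, the inverse noise level and the ratio of the energy prices. The logarithmic bound also holds for the Rayleigh fading network of Mao, Zhang and Letaief with arbitrary energy arrivals. It holds with no randomness at all for uncoupled base station assignment, where we show that the capacity ratio $\Theta(J\delta^{-1}\log(1/\epsilon))$ is optimal. For general actions without noise, two batteries already force a ratio of $\Omega(1/\epsilon)$.

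**Index Terms**—Energy harvesting, hybrid energy supply, base station assignment, battery sizing, Lyapunov optimization, smoothed analysis.

## I. Introduction

A base station (BS) with a hybrid energy supply (HES) stores harvested energy in a battery and buys grid energy when the battery runs out. The operator of such a network must decide how much storage to install and how to use it. Both decisions depend on weather, traffic and mobility, which have daily cycles, long memory and no agreed statistical model.

For any recorded trace, one can define the least cost of a controller that knows the whole trace in advance. This non-causal cost, as a function of the battery capacity, limits what any policy can achieve. In this paper, we ask how much more storage a causal controller needs to reach that limit.

### A. Related Works and Motivations

Mao, Zhang and Letaief [1] applied Lyapunov optimization [2] to BS assignment and power control in a two-station HES network with i.i.d. inputs. Their cost bound has an $O(1/V)$ term, and their batteries grow linearly in $V$. They named larger networks and more realistic harvesting models as open directions.

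Better tradeoffs are known under stochastic and structural assumptions. Huang and Neely [3] obtained $O(\log^2(1/\epsilon))$ storage for systems with a polyhedral dual function. Srivastava and Koksal [4] obtained a nearly inverse-square law for one node. Learned Lagrange multipliers were used in [5], [6], and $O(1/\epsilon)$ storage with outdated state information was obtained in [7].

For arbitrary sample paths, Neely [8] compared the drift-plus-penalty method with a $W$-slot lookahead policy. The loss is $O(W/V)$ with queues of size $O(V)$, so accuracy $\epsilon$ again costs a factor $1/\epsilon$; see also [9]. Adversarial queueing theory addresses stability. Single-commodity networks can be stabilized at full load [10]. Arbitrary wireless rates can defeat every online scheduler [11]. Max-Weight is stable when there is slack and the nonzero rates are bounded below, but its queues can be exponential in the network size [12]. For energy storage, [13], [14] give competitive ratios for the total cost, and [15] gives optimal regret against a class of causal policies. To our knowledge, no causal algorithm was known to follow the non-causal cost–capacity tradeoff of several coupled batteries without a model of the energy arrivals.

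Several of our ingredients are known. Exponential prices and Lyapunov functions appear in [16], [17], and the inverse hyperbolic sine is used as a mirror map in [18]. We add a queue-dependent correction to a learned multiplier as in [5], and learn the multiplier by online gradient ascent [19]. Our noise model follows the idea of smoothed analysis [20]. Grandmont [21] showed that widely dispersed multiplicative heterogeneity makes aggregate demand behave like that of gross substitutes. Our Lemma 3 is a related statement for arbitrarily weak noise.

### B. Contributions

- We propose the RNP algorithm, which sets energy prices equal to the voltages of a nonlinear resistor network. A maximum principle shows that every *difference* of two prices is stable in the relative sense.

- We prove that multiplicative noise reduces any coupling between stations to pairwise exchanges of energy, up to a polynomial factor. No convexity is assumed, so the actions may describe interference, joint transmission or integer assignment.

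- We conclude that RNP matches the non-causal storage gap with logarithmically larger batteries, for arbitrary energy arrivals. When harvested energy has positive value at every BS, one algorithm therefore attains every polynomial decay exponent that any policy attains.

- We prove two converses. The capacity ratio is optimal in $J$, $\delta$ and $\epsilon$ for uncoupled assignment. Without noise or structure, the factor $1/\epsilon$ of Lyapunov optimization is necessary.

Sections II and III give the model and the problem. Section IV presents the algorithm, and Section V analyzes it. Section VI contains the converses, and Section VII concludes.

## II. System Model

There are $J$ BSs. We write $\circ$ for the entrywise product, $\mathbf 1_j$ for a unit vector, $\mathbf 1_A$ for the indicator vector of a set, and $w^\pm=\max\{\pm w,0\}$. Scalar functions act on vectors entrywise.

In slot $t=0,1,\dots$, the controller observes the energy arrivals $e^t\in[0,1]^J$ and a compact action set $\mathcal A^t\subset[0,F]\times[0,1]^J$. It then selects $(f^t,x^t)\in\mathcal A^t$. Here $f^t$ is the quality-of-service cost, e.g., the cost of dropped packets, and $x_j^t$ is the energy consumed by BS $j$. Every action set contains an *idle* action with $x=0$.

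Each BS has a battery of capacity $C$, initially empty, and buys any shortage at price $\Lambda_j>0$. The battery levels and the network service cost are

$$
b_j^{t+1}=\min\{C,(b_j^t-x_j^t)^++e_j^t\},\qquad 
\mathrm{NSC}^t=f^t+\sum_j\Lambda_j(x_j^t-b_j^t)^+ . \tag{1}
$$

Stations without a grid connection are treated in Corollary 2. We fix a price floor $0<\lambda_0\le\min\{1,\Lambda_1,\dots,\Lambda_J\}$, and put $\Lambda=\max\{1,\Lambda_1,\dots,\Lambda_J\}$ and $\Gamma=\Lambda/\lambda_0$.

**No further assumption is made on the energy arrivals.** Let $\mathcal F^t$ be the history before slot $t$. We consider three models for the action sets.

**M1 (arbitrary actions with multiplicative noise).** Conditionally on $\mathcal F^t$, the set $\mathcal A^t$ can be coupled with a random pair $(\bar{\mathcal A},\xi)$ with the following properties.

1. The set $\bar{\mathcal A}\subset[0,F]\times\mathbb R_+^J$ is compact and contains an idle action.
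2. Given $\bar{\mathcal A}$, the vector $\ln\xi$ has a density on $\mathbb R^J$ whose logarithm is $L$-Lipschitz for $\|\cdot\|_\infty$.
3. With probability at least $1-\eta$, the sets $\mathcal A^t$ and $\mathcal A'=\{(f,\xi\circ x):(f,x)\in\bar{\mathcal A}\}$ have the same actions in the region $\lambda_0\|x\|_1\le2F$.

Thus an adaptive adversary chooses the actions, and nature perturbs the energy that each BS needs for them.

**M2 (the network of [1], with $J$ stations).** In each slot, each of $K$ packets is assigned to a BS or dropped at cost $\varphi>0$. BS $j$ has at least one channel, serves at most one packet per channel, and has a peak energy limit $p_j\in(0,1]$. Serving packet $k$ takes energy $\rho_{jk}=\alpha_{jk}^t/h_{jk}^t$. The $h_{jk}^t$ are independent unit exponentials, independent of $\mathcal F^t$. The path losses $\alpha_{jk}^t$ are arbitrary $\mathcal F^t$-measurable numbers in a fixed compact subset of $(0,\infty)$.

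**M3 (uncoupled assignment, no randomness).** The set $\mathcal A^t$ is a Minkowski sum over packets of sets
$\{(\varphi,0)\}\cup\{(0,\rho_j\mathbf 1_j):j\in\mathcal J'\}$.
The number of packets, the drop costs $\varphi$, the energies $\rho_j$ and the sets $\mathcal J'$ of reachable BSs are arbitrary.

**Remark 1.** After enlarging the units of energy and cost by a common factor, we may assume $2F\le\lambda_0$. Deleting the actions with $\|x\|_\infty>1$ is then consistent with M1. If the $\ln\xi_j$ are independent Laplace variables of scale $\sigma$, we get $L=J/\sigma$ and $\eta=0$.

Rayleigh fading also supplies such noise. Suppose $x_j=\sum_{k\le K}a_{jk}/h_{jk}$, where the coefficients $a_{jk}\geq 0$ depend on the action. The sum $\sum_kh_{jk}$ is Gamma distributed and independent of the ratios $h_{jk}/\sum_lh_{jl}$, so its reciprocal can serve as $\xi_j$. Replacing the log-density of $\ln\xi_j$ by a tangent line in the far tail gives M1 with $L=O(J(K+\ln(J/\eta)))$.

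## III. Problem Formulation

In this section, we define the performance metric and identify the property of the inputs on which the analysis rests.

### A. The Storage Gap

Let $\mathcal P=\prod_j[\lambda_0,\min\{1,\Lambda_j\}]$ be the set of *reference prices*. For a horizon $T$, define

$$
D^t(c)=\min_{(f,x)\in\mathcal A^t}\{f+c\cdot(x-e^t)\},\qquad D^*=\max_{c\in\mathcal P}\sum_{t<T}D^t(c). \tag{2}
$$

By the minimax theorem, $D^*$ is the least cost of an ideal network that can time-share and can store and borrow energy without limit. This network settles each BS's balance at the end, buying at price $\min\{1,\Lambda_j\}$ and selling at price $\lambda_0$. The *storage gap* of a policy is

$$
G=\sum_{t<T}\mathrm{NSC}^t-D^*. \tag{3}
$$

Let $G_B^*$ be the least gap of a policy that has batteries of capacity $B\ge1$ and knows all $T$ inputs, including the noise, in advance. We seek a causal policy with gap close to $G_B^*$ and with $C/B$ small.

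It is convenient to describe a slot by an action $(f,x)$ and a *discharge* $d\in[0,1]^J$. The levels change by $e-d$, and the cost is $f+\sum_j\Lambda_j(x_j-d_j)^+$. The dynamics (1) has this form, with $d_j$ equal to $\min\{b_j,x_j\}$ plus the overflow. For $c\in\mathcal P$, define the nonnegative *reduced costs*

$$
r=f+c\cdot(x-e^t)-D^t(c),\quad q_j(w)=\Lambda_jw^-+c_jw,\quad R=r+\sum_jq_j(d_j-x_j). \tag{4}
$$

The cost of the slot then equals

$$
D^t(c)+R-c\cdot(d-e^t). \tag{5}
$$

The last term telescopes and the batteries start empty. Hence $G\ge0$ for every policy and every capacity.

### B. Problem Analysis

The algorithm of [1] uses prices that are linear in the battery levels, with slope $1/V$. The inputs can shift the levels by $B$ in a way that costs a non-causal policy nothing, and this creates price errors of size $B/V$. Exponential prices would make these errors relative rather than absolute. However, assignment decisions depend on price differences, and a small relative error in two prices can be a large relative error in their difference.

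We therefore need prices whose differences are all stable, and a reason why only differences matter. The following definitions express the second requirement.

**Definition 1.** For $\pi,y\in\mathbb R^J$, put $\pi_0=0$ and $\mathbf 1_0=0$. The *exchange cost* is

$$
N_\pi(y)=\min\Big\{\sum_{j,k=0}^Jw_{jk}|\pi_j-\pi_k|:\ w\ge0,\ y=\sum_{j,k=0}^Jw_{jk}(\mathbf 1_j-\mathbf 1_k)\Big\}. \tag{6}
$$

This is a transport cost on the real line. It is subadditive in $y$ and positively homogeneous in $\pi$. By the triangle inequality, some optimal plan has no transshipment. In such a plan, node $j\geq1$ is an endpoint of flow $|y_j|$, and the total flow is at most $\|y\|_1$. Consequently,

$$
N_\pi(y)\le N_{\pi'}(y)+\sum_j|\pi_j-\pi_j'||y_j|. \tag{7}
$$

Let $\Delta_i$ be the lengths of the at most $J$ gaps between consecutive distinct values of $\pi_0,\dots,\pi_J$. Let $A_i$ be the set of indices on the side of gap $i$ that does not contain index $0$. Routing along the line gives

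$$
N_\pi(y)\le\sum_i\Delta_i|\mathbf 1_{A_i}\cdot y|. \tag{8}
$$

Now let $c\in\mathcal P$ and $\lambda=c\circ(\mathbf 1+\pi)\in\prod_j[0,\Lambda_j]$. Let $(f,x)$ minimize $f+\lambda\cdot x$ over $\mathcal A^t$, and let $(f^*,x^*)\in\mathcal A^t$ be any competing action. Denote their reduced costs by $r$ and $r^*$, and put $y=c\circ(x^*-x)$. Minimality gives $\pi\cdot y\ge r-r^*$, and hence

$$
H:=\pi\cdot y+2r^*\ \ge\ \max\{r+r^*,|\pi\cdot y|\}. \tag{9}
$$

**Definition 2.** The inputs satisfy the *exchange condition* with constants $\kappa\ge1$ and $\zeta\ge0$ if

$$
\mathbb E[N_\pi(y)\mid\mathcal F^t]\le\kappa\big(\mathbb E[H\mid\mathcal F^t]+\zeta\big) \tag{10}
$$

for all $t$, all $\mathcal F^t$-measurable $c,\pi$ as above, and all such pairs of random actions. The competing action may depend on the future.

## IV. Online Control: The RNP Algorithm

In this section, we construct the price map and state the algorithm. Given the capacity $C$ and an accuracy $\epsilon\in(0,1]$, set

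$$
\ell=\operatorname{asinh}(\Gamma/\epsilon),\qquad\beta=\frac{\lambda_0C}{8J\ell},\qquad n=\lceil\Lambda C/\epsilon\rceil. \tag{11}
$$

### A. The Price Map

**Definition 3.** The map $M:\mathbb R^J\to\mathbb R^J$ is

$$
M_j(\pi)=\beta\sum_{k=1}^J\Big[\operatorname{asinh}\frac{\pi_j-\pi_k}{\epsilon}+\operatorname{asinh}\frac{\pi_j+\pi_k}{\epsilon}\Big]. \tag{12}
$$

This is the current leaving node $j$ in a complete network of nonlinear resistors whose $2J$ nodes have voltages $\pm\pi_1,\dots,\pm\pi_J$. We will inject the energy deficits as currents and read the relative price corrections as voltages.

**Lemma 1.** The map $M$ has the following properties.

1. It is a bijection, and $M^{-1}=\nabla\Psi$ for a smooth function with $\Psi\ge\Psi(0)=0$.
2. If $M_j(\pi)>2J\beta\ell$, then $\pi_j>\Gamma$. If $M_j(\pi)<-2J\beta\ell$, then $\pi_j<-\Gamma$.
3. If $\|M(\pi')-M(\pi)\|_\infty\le\beta\vartheta$, then for all $y$,

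$$
|(\pi'-\pi)\cdot y|\le(\exp\vartheta-1)\big(N_\pi(y)+\epsilon\|y\|_1\big). \tag{13}
$$

*Proof:* See Appendix A. ∎

### B. The RNP Algorithm

**Algorithm 1.** Choose any $c\in\mathcal P$ and divide time into epochs of $n$ slots. At the start of each epoch, set the virtual deficit $S=0$. In each slot:

1. Compute $\pi=M^{-1}(c\circ S)$. Let $\lambda_j$ be the projection of $c_j(1+\pi_j)$ onto $[0,\Lambda_j]$.
2. Execute an action $(f,x)\in\mathcal A^t$ that minimizes $f+\lambda\cdot x$. The physical batteries follow (1).
3. Set the virtual discharge $d_j=0$ if $c_j(1+\pi_j)>\Lambda_j$, $d_j=1$ if $\pi_j<-1$, and $d_j=x_j$ otherwise. Update $S\leftarrow S+d-e^t$.
4. Record the consumption $\bar x^t$ of an action that minimizes $f+c\cdot x$.

At the end of the epoch, replace $c$ by the projection onto $\mathcal P$ of $c+\frac\epsilon n\sum_{t}(\bar x^t-e^t)$, where the sum is over the epoch.

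Each slot requires one smooth convex minimization in $J$ variables and two per-slot problems of the usual drift-plus-penalty form. The algorithm uses no statistics, and it does not know $T$, $B$, $\kappa$ or the input model.

## V. Performance Analysis

We first relate the virtual system to the physical batteries. We then prove a drift bound against a non-causal policy and derive the main guarantee. Finally, we verify the exchange condition in the three models.

**Proposition 1.** If $C\ge8$, then $|S_j|\le C/4+1$ at all times. In each epoch, the physical cost exceeds the cost of the virtual discharges and the same actions by at most $J\Lambda C/2$.

*Proof:* If $S_j>C/4$, then $c_jS_j>2J\beta\ell$. Lemma 1 gives $\pi_j>\Gamma$, so $d_j=0$ and $S_j$ cannot increase. Likewise, if $S_j<-C/4$, then $d_j=1$ and $S_j$ cannot decrease. Steps have size at most one, which proves the first claim.

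Drop the index $j$. The virtual level $v=C/2-S$ lies in $[1,C]$. Denoting the next levels by primes, we have $(v'-b')^+\le(v-d-(b-x)^+)^+$. Considering $x\le b$ and $x>b$ separately, and using $v\ge d$, gives

$$
(x-b)^++(v'-b')^+\le(x-d)^++(v-b)^+ .
$$

Sum over the epoch, at whose start $(v-b)^+\le C/2$. ∎

Fix $B\ge1$ and $\delta\in(0,1]$, and suppose that

$$
C\ \ge\ \frac{32\,\kappa J\,(B+1)}{\lambda_0\,\delta}\,\operatorname{asinh}\frac\Gamma\epsilon . \tag{14}
$$

Then $C\ge8$ and $(B+1)/\beta\le\delta/(4\kappa)$. Hence $\theta:=\exp((B+1)/\beta)-1$ satisfies $\theta\kappa\le\delta/3$.

Stars now refer to an optimal non-causal policy with capacity $B$. Let $S^*$ be the sum of $d^*-e$ since the start of the current epoch, so that $\|S^*\|_\infty\le B$. Our Lyapunov function is $\Psi(Z)$, where $Z=c\circ(S-S^*)$ measures the difference between the two policies.

**Lemma 2.** Under (10) and (14), the change from $Z$ to $Z'$ in one slot satisfies

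$$
\mathbb E\big[\Psi(Z')-\Psi(Z)+(1-\theta\kappa)R-(1+\theta\kappa)R^*\big]\le\theta(J\epsilon+\kappa\zeta), \tag{15}
$$

where $R$ is computed with the virtual discharge.

*Proof:* Let $Y=c\circ(d^*-d)$, so that $Z'=Z-Y$. Every point of the segment from $Z$ to $Z'$ is within $B+1$ of $c\circ S=M(\pi)$ in $\|\cdot\|_\infty$. The mean value theorem and (13) give

$$
\Psi(Z')-\Psi(Z)\le-\pi\cdot Y+\theta N_\pi(Y)+\theta J\epsilon .
$$

Define $\hat\pi$ by $\lambda=c\circ(\mathbf 1+\hat\pi)$. Step 3 ensures $(\pi_j-\hat\pi_j)Y_j\ge0$ for all $j$. By (7) and $\theta\le1$, the last display remains true with $\hat\pi$ in place of $\pi$.

Write $w=d-x$, $w^*=d^*-x^*$, and

$$
Y=c\circ(x^*-x)+\sum_jy^j,\qquad y^j=c_j(w_j^*-w_j)\mathbf 1_j .
$$

By Step 3, $w_j$ minimizes $\Lambda_jw^-+\lambda_jw=q_j(w)+\hat\pi_jc_jw$ over $\mathbb R$. Thus $\hat\pi\cdot y^j\ge q_j(w_j)-q_j(w_j^*)$, and

$$
N_{\hat\pi}(y^j)=|\hat\pi\cdot y^j|\le\hat\pi\cdot y^j+2q_j(w_j^*).
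$$

Adding these bounds to (10) gives $\mathbb EN_{\hat\pi}(Y)\le\kappa(\mathbb E[\hat\pi\cdot Y+2R^*]+\zeta)$. Adding the minimality inequalities gives $\hat\pi\cdot Y\ge R-R^*$. Substitution proves (15). ∎

**Theorem 1.** Suppose that the inputs satisfy the exchange condition and that (14) holds. Then, for every $T$,

$$
\mathbb E\,G_{\mathrm{RNP}}\ \le\ (1+\delta)\,\mathbb E\,G_B^*+(3J\epsilon+\zeta)\,T+\frac{4J\Lambda C}{\epsilon^2}. \tag{16}
$$

*Proof:* See Appendix B. ∎

The next lemma is the reason why noise suffices in M1. It concerns functions of $J+1$ variables, the extra variable being the price of the cost $f$. If such a function is nearly affine in a direction $\pi$, then it is nearly affine in the direction of every level set of $\pi$.

**Lemma 3.** Let $V$ be convex and positively homogeneous of degree one on $(0,\infty)^{J+1}$, and let $L_1\ge1$. Suppose that for every $u\in\mathbb R^{J+1}$ the function

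$$
U\mapsto\exp(L_1\|u\|_\infty)V(U)-V(\exp(u)\circ U)
$$

is convex. Let $\pi\in\mathbb R^{J+1}$ satisfy $\|\pi\|_\infty\le1/(8L_1)$. Let $A$ be the set of indices on one side of a gap of length $\Delta$ between consecutive values of $\pi$. Then

$$
V(\mathbf 1+\Delta\mathbf 1_A)+V(\mathbf 1-\Delta\mathbf 1_A)-2V(\mathbf 1)
\le30(J+1)^2L_1^2\big[V(\mathbf 1+\pi)-2V(\mathbf 1+\pi/2)+V(\mathbf 1)\big].
$$

*Proof:* See Appendix C. ∎

**Theorem 2.** The exchange condition holds in all three models.

1. In M1, it holds with $\kappa=250(J+1)^3(2L+1)^3\Gamma$ and $\zeta=(2F+1)\eta$.
2. In M2, it holds with $\zeta=0$ and a constant $\kappa$ that depends only on $J,K,\varphi,\lambda_0$, the peak limits and the range of the path losses.
3. In M3, it holds on every sample path with $\kappa=3\Gamma$ and $\zeta=0$.

*Proof:* See Appendix D. ∎

Theorems 1 and 2 together are our main result. To express it as a battery sizing law, let $\gamma^*(B)=\limsup_T\mathbb EG_B^*/T$, and define $\gamma(C)$ in the same way for RNP.

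**Corollary 1.** In M1 with $\eta=0$, in M2 and in M3, the following hold.

1. If $\gamma^*(B)=O(B^{-a})$, then $\epsilon=C^{-a}$ gives $\gamma(C)=O((\ln C/C)^a)$. The choice $\epsilon=\exp(-\ln^2C)$ gives $\gamma(C)=O((\ln^2C/C)^a)$ without knowledge of $a$.
2. If $\gamma^*(B)\le\exp(-\Omega(B))$, then $\epsilon=\exp(-\sqrt C)$ gives $\gamma(C)\le\exp(-\Omega(\sqrt C))$.
3. If $\gamma^*(B)=0$ for some $B$, then a suitable $\epsilon$ gives $\gamma(C)\le\exp(-\Omega(C))$.

*Proof:* With $\delta=1$, Theorem 1 gives $\gamma(C)\le2\gamma^*(B)+3J\epsilon$. Choose $B$ in the first two cases, and $\epsilon$ in the third, so that (14) is an equality. ∎

**Remark 2.** For stationary ergodic inputs, $\mathbb ED^*/T\to\max_{c\in\mathcal P}\mathbb ED^0(c)$, because the functions $D^t$ are bounded and uniformly Lipschitz. This is the usual infinite-battery benchmark whenever an optimal Lagrange multiplier lies in $\mathcal P$. The unit of cost and $\lambda_0$ can be so chosen whenever harvested energy has positive marginal value at every BS. No mixing condition is needed.

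If some BS has a permanent surplus, the floor $\lambda_0$ keeps $\gamma^*(B)$ away from zero. Since $G_B^*\le(F+J)T$, Theorem 1 then still bounds the additive loss against the non-causal policy by $O(B\ell/C+\epsilon+\zeta)$ per slot.

The network of [1] contains a BS with no grid connection. This case is also covered.

**Corollary 2.** In M2, suppose that some BSs have no grid connection. A capacity $C=O(B\delta^{-1}\ln(2/\epsilon))$ still suffices for a causal policy to achieve $\gamma(C)\le(1+\delta)\gamma^*(B)+O(\epsilon)$. In $\mathcal P$, such BSs have the price range $[\lambda_0,1]$.

*Proof:* Give these BSs the fictitious price $\Lambda_j=1/\epsilon$. This can only help the non-causal policy. It leaves $\kappa$ unchanged and keeps $\ell=O(\ln(2/\epsilon))$. Run RNP and keep account of the levels by (1). Whenever $x_j>b_j$ at such a BS, drop its packets. The true level then never falls below $b_j$.

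The drops cost at most $K\varphi$, which is covered by the fictitious charge unless $0<x_j-b_j<\epsilon K\varphi$. A positive $x_j$ is one of fewer than $2^K$ subset sums of the $\rho_{jk}$, each of which has a bounded density given $\mathcal F^t$. The exceptional event therefore has probability $O(\epsilon)$. ∎

## VI. Converse Results

In this section, $\Lambda_j=1$, $\lambda_0=1/2$ and $B\ge2$. Causal policies may be randomized and may know all parameters. A policy is *$(\delta,\epsilon)$-competitive* on a class of inputs if $\mathbb EG\le(1+\delta)G_B^*+\epsilon T+o(T)$ for every deterministic sequence in the class.

**Theorem 3.** Let $J\ge2$ and $\delta\in(0,1]$. There is $\epsilon_0(J,\delta)>0$ such that, for $\epsilon\le\epsilon_0$, every causal policy that is $(\delta,\epsilon)$-competitive on M3 has

$$
C\ \ge\ \frac{(J-1)B}{256\,\delta}\ln\frac1\epsilon-B .
$$

*Proof:* See Appendix E. ∎

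Theorems 1 and 2, applied with accuracy $\epsilon/(3J)$, give a matching upper bound. For small $\epsilon$, the optimal ratio $C/B$ in M3 is thus $\Theta(J\delta^{-1}\ln(1/\epsilon))$, with absolute constants.

**Theorem 4.** Let $J=2$ and $C\ge B$. For every causal policy, the following deterministic inputs exist, where $O(1)$ is independent of $T$.

1. There is an input with at most three actions per slot on which $G_B^*\le B$ and $\mathbb EG\ge BT/(600C)-O(1)$.
2. There is an input in M3 on which the non-causal cost is zero and the expected causal cost is at least $BT/(300C)-O(1)$.

*Proof:* See Appendix E. ∎

By part 1, general actions without noise require $C/B=\Omega(1/\epsilon)$, however large $\delta$ is. Any fixed level of noise in M1 therefore reduces the required ratio exponentially. Part 2 shows that the positive price floor cannot be removed in M3.

## VII. Conclusions

In this paper, we showed that logarithmically larger batteries can replace knowledge of the future in an HES network. The result allows any number of stations and arbitrary energy arrivals. It allows arbitrary coupling between stations when consumption is slightly noisy. The proof combines a price map with stable differences and an inequality that reduces noisy coupling to pairwise exchanges.

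We have not determined the optimal capacity ratio in M1 or M2, and the convergence time $O(\Lambda C/\epsilon^3)$ implied by (16) is not optimized. The per-slot problem is assumed to be solved exactly, as in [1]. It would also be interesting to find the correct tradeoff under noise when some stations have a permanent energy surplus.

## Appendix

### A. Proof of Lemma 1

*Part 1.* Let $\chi(s)=\int_0^s\operatorname{asinh}(a/\epsilon)\,da$. Then $M=\nabla\Theta$, where

$$
\Theta(\pi)=\frac\beta2\sum_{j,k}[\chi(\pi_j-\pi_k)+\chi(\pi_j+\pi_k)].
$$

We have $\Theta\ge\Theta(0)=0$. All terms are convex, and the terms $\chi(2\pi_j)$ make $\Theta$ superlinear with a positive definite Hessian. Take $\Psi$ to be its convex conjugate.

*Part 2.* Each bracket in (12) increases with $\pi_j$. At $\pi_j=\Gamma$, it is the integral of $(1+s^2)^{-1/2}$ over an interval of length $2\Gamma/\epsilon$, which is at most $2\ell$. This proves the first statement. The second follows because $M$ is odd.

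*Part 3.* Move $z=M(\pi)$ along a line segment, and write $u=\dot\pi$. Extend all vectors to the indices $\pm1,\dots,\pm J$ by odd symmetry. Differentiating (12) gives

$$
\dot z_j=\beta\sum_l\frac{u_j-u_l}{\omega_{jl}},\qquad\omega_{jl}=\sqrt{\epsilon^2+(\pi_j-\pi_l)^2},
$$

where $l$ runs over all $2J$ indices. The numbers $\omega_{jl}$ satisfy the triangle inequality.

Let $\mu=\max_{j,k}(u_j-u_k)/\omega_{jk}$. Suppose $\mu>0$, and let $(j,k)$ attain it. For each $l$, put $a_l=(u_j-u_l)/\omega_{jl}$ and $a_l'=(u_l-u_k)/\omega_{lk}$. Both are at most $\mu$, and $a_l\omega_{jl}+a_l'\omega_{lk}=\mu\omega_{jk}$. If $\omega_{jl}\ge\omega_{lk}$, then

$$
(a_l+a_l')\omega_{lk}=\mu\omega_{jk}-a_l(\omega_{jl}-\omega_{lk})\ge(\mu-a_l)(\omega_{jl}-\omega_{lk})\ge0 .
$$

The other case is symmetric. For $l=j$ and $l=k$, we have $a_l+a_l'=\mu$. Therefore

$$
\dot z_j-\dot z_k=\beta\sum_l(a_l+a_l')\ge2\beta\mu,
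$$

and so $\mu\le\|\dot z\|_\infty/\beta$.

The derivative of $\operatorname{asinh}((\pi_j-\pi_k)/\epsilon)$ is $(u_j-u_k)/\omega_{jk}$. Each of these quantities therefore changes by at most $\vartheta$ along the segment. Since $|\sinh(a+s)-\sinh a|\le(\exp|s|-1)(|\sinh a|+1)$, we obtain

$$
|(\pi_j'-\pi_k')-(\pi_j-\pi_k)|\le(\exp\vartheta-1)(|\pi_j-\pi_k|+\epsilon).
$$

Taking $k=-j$ and halving shows that this also holds for $k=0$. Summing over an optimal plan in (6) without transshipment proves (13).

### B. Proof of Theorem 1

Sum (15) over an epoch that has $n'\le n$ slots before time $T$. The Lyapunov function starts at zero and ends nonnegative. Since $\theta\kappa\le\delta/3$,

$$
\mathbb E\sum R\le(1+\delta)\,\mathbb E\sum R^*+n'(J\epsilon+\zeta)/2 .
$$

By (5) and Proposition 1, RNP pays at most $\sum(D^t(c)+R)+J\Lambda C$ in the epoch. The non-causal policy pays at least $\sum(D^t(c)+R^*)-JB$. Let $c^t$ be the reference price in slot $t$. Summing over the epochs and using $2B\le C$ gives

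$$
\mathbb EG_{\mathrm{RNP}}\le(1+\delta)\mathbb EG_B^*+\delta\,\mathbb E\Big[D^*-\sum_{t<T}D^t(c^t)\Big]+\frac{(J\epsilon+\zeta)T}2+2J\Lambda C\Big(\frac Tn+1\Big).
$$

It remains to bound the regret, by the argument of [19]. Let $c_{(i)}$ be the reference price in epoch $i$. The vector $g_i=n^{-1}\sum_t(\bar x^t-e^t)\in[-1,1]^J$ is a supergradient of $n^{-1}\sum_tD^t$ at $c_{(i)}$. For every $c\in\mathcal P$, nonexpansiveness of the projection gives

$$
2\epsilon\,g_i\cdot(c-c_{(i)})\le\|c-c_{(i)}\|_2^2-\|c-c_{(i+1)}\|_2^2+\epsilon^2J .
$$

For an incomplete last epoch, we define the update by the same formula. Summation yields

$$
D^*-\sum_{t<T}D^t(c^t)\le\frac{Jn}{2\epsilon}+\frac{\epsilon J(T+n)}2\le\frac{\epsilon JT}2+\frac{Jn}\epsilon .
$$

Substituting $\Lambda C/\epsilon\le n\le2\Lambda C/\epsilon$ proves (16).

### C. Proof of Lemma 3

Averaging $V(\exp(u)\circ U)$ over $u$ with a smooth, compactly supported probability density preserves all hypotheses. These averages are smooth and converge pointwise to $V$ as the support shrinks to zero. We may therefore assume that $V$ is smooth.

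For $U=\exp(z)$, define the positive semidefinite form

$$
Q_z[v,w]=\nabla^2V(U)[U\circ v,U\circ w].
$$

Write $Q=Q_0$ and $|v|_Q=Q[v,v]^{1/2}$. Homogeneity gives $Q[\mathbf 1,\cdot]=0$. The convexity hypothesis gives

$$
\exp(-L_1\|z\|_\infty)Q\preceq Q_z\preceq\exp(L_1\|z\|_\infty)Q. \tag{17}
$$

*Step 1: a commutator bound.* Let $\partial_u$ denote the derivative in $z$, at $z=0$, in direction $u$. By (17), $\pm\partial_uQ\preceq L_1\|u\|_\infty Q$. Hence $|\partial_uQ[v,w]|\le L_1\|u\|_\infty|v|_Q|w|_Q$. On the other hand,

$$
\partial_uQ[v,w]=\nabla^3V(\mathbf 1)[u,v,w]+Q[u\circ v,w]+Q[v,u\circ w].
$$

Subtract the same identity with $u$ and $w$ exchanged. The third derivatives cancel, leaving

$$
\big|Q[v\circ u,w]-Q[u,v\circ w]\big|\le L_1|v|_Q\big(\|u\|_\infty|w|_Q+\|w\|_\infty|u|_Q\big). \tag{18}
$$

*Step 2: level sets.* For a nonconstant $p\in\mathbb R^{J+1}$, let $\Delta_i$ be its gaps, and let $A_i$ here be the set of indices above gap $i$. Put $m(p)=\max_i\Delta_i|\mathbf 1_{A_i}|_Q$. We claim that

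$$
m(p)\le(J+1)L_1|p|_Q. \tag{19}
$$

Let $\bar\Delta$ and $\bar A$ attain the maximum $m=m(p)$. Subtract the midpoint of this gap from every coordinate of $p$, and call the result $v$. Then $|v|_Q=|p|_Q$. For $s\ge0$, put

$$
u_s=\exp(-sv)\circ\mathbf 1_{\bar A},\qquad w_s=\exp(sv)\circ\mathbf 1_{\bar A^c}.
$$

Both have sup norm $\exp(-s\bar\Delta/2)$. Expand them in the indicators of the level sets of $p$. The jump across the chosen gap is $\exp(-s\bar\Delta/2)$. Across any other gap $i$, only one of the two vectors jumps, by at most $s\Delta_i\exp(-s\bar\Delta/2)$. Since $|\mathbf 1_{A_i^c}|_Q=|\mathbf 1_{A_i}|_Q$,

$$
|u_s|_Q+|w_s|_Q\le\exp(-s\bar\Delta/2)\big(2m/\bar\Delta+(J-1)ms\big).
$$

The function $s\mapsto Q[u_s,w_s]$ starts at $-m^2/\bar\Delta^2$ and tends to zero. Its derivative is $Q[u_s,v\circ w_s]-Q[v\circ u_s,w_s]$. By (18),

$$
\frac{m^2}{\bar\Delta^2}\le L_1|p|_Q\int_0^\infty\exp(-s\bar\Delta)\Big(\frac{2m}{\bar\Delta}+(J-1)ms\Big)ds=\frac{(J+1)L_1|p|_Q\,m}{\bar\Delta^2}.
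$$

This proves (19).

*Step 3: finite differences.* If $\|\sigma\|_\infty\le1/(4L_1)$, then $\|\ln(\mathbf 1+\sigma)\|_\infty\le1/(3L_1)$. By (17), $\nabla^2V(\mathbf 1+\sigma)[v,v]$ is within a factor $\exp(1/3)$ of $|v/(\mathbf 1+\sigma)|_Q^2$.

Since $\Delta\le1/(4L_1)$, the left side in Lemma 3 is at most

$$
\exp(1/3)(4/3)^2\Delta^2|\mathbf 1_A|_Q^2\le3m(\pi)^2 .
$$

For $s\in[0,1]$, the vector $\pi/(\mathbf 1+s\pi)$ has the same level sets as $\pi$, and its gaps are at least $(8/9)^2$ times those of $\pi$. Applying (19) to it shows that the bracket on the right side is at least

$$
\frac14\min_{0\le s\le1}\nabla^2V(\mathbf 1+s\pi)[\pi,\pi]\ge\frac{\exp(-1/3)(8/9)^4m(\pi)^2}{4(J+1)^2L_1^2}\ge\frac{m(\pi)^2}{10(J+1)^2L_1^2}.
$$

The lemma follows.

### D. Proof of Theorem 2

All probabilities and expectations are conditional on $\mathcal F^t$. Note that $-1\le\pi_j\le\Gamma$.

*Model M1.* Put $L_1=2L+1$ and

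$$
V(U)=-\mathbb E\min_{(f,x)\in\mathcal A'}\Big(U_0f+\sum_jU_jc_jx_j\Big).
$$

This function is finite because of the idle action. It is convex and positively homogeneous.

The value $V(\exp(u)\circ U)$ is $\exp(u_0)$ times the same expectation with $\ln\xi$ shifted by $(u_j-u_0)_j$. Given $\bar{\mathcal A}$, the shifted density is at most $\exp(2L\|u\|_\infty)$ times the original one. The function in the hypothesis of Lemma 3 is therefore a nonnegative mixture of convex functions, and the lemma applies.

For $\|v\|_\infty\le1/2$, define the random convex function

$$
g(v)=-\min_{(f,x)\in\mathcal A'}\{f+(c\circ(\mathbf 1+v))\cdot x\}\in[-F,0].
$$

Its mean is $V(\mathbf 1+(0,v))$. An action with $\lambda_0\|x\|_1>2F$ is worse than idling at these prices. On the coupling event of M1, the minimum can thus be taken over $\mathcal A^t$. On that event,

$$
g(v)\ge g(0)-r-v\cdot(c\circ x),\qquad g(-v)\ge g(0)-r^*+v\cdot(c\circ x^*).
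$$

Adding, and repeating with $-v$, gives

$$
|v\cdot y|\le r+r^*+g(v)+g(-v)-2g(0). \tag{20}
$$

Let $s=1/(8L_1\Gamma)$. Let $(f',x')\in\mathcal A^t$ be optimal at price $c\circ(\mathbf 1+s\pi)$, with reduced cost $r'$. With $a=\pi\cdot(c\circ(x'-x))$, the two minimality conditions give $sa\le r-r'\le a$. Since $s<1$, this forces $a\ge0$ and $r'\le r$. Using $(f',x')$ to evaluate $g(s\pi)$ and to bound $g(s\pi/2)$ from below, we find on the coupling event that

$$
g(s\pi)-2g(s\pi/2)+g(0)\le r'\le r. \tag{21}
$$

Off that event, the left side of (21) is at most $2F$, and $N_{s\pi}(y)\le J$.

Apply (8) to $s\pi$, and use (20) with $v=\Delta_i\mathbf 1_{A_i}$ for each of its gaps. The second differences in (20) are always nonnegative, and Lemma 3 bounds their means. With (9) and (21), we obtain

$$
\mathbb EN_{s\pi}(y)\le J\,\mathbb EH+J\eta+30J(J+1)^2L_1^2(\mathbb EH+2F\eta).
$$

Dividing by $s$ proves part 1.

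*Model M2.* The positive constants $K_1,K_2,\dots$ below depend only on the parameters listed in part 2. The densities of the $\rho_{jk}$ are uniformly bounded above. They are uniformly bounded below on each compact subset of $(0,\infty)$.

The values of $f+c\cdot x$ for two distinct assignments differ by an expression that contains some $\rho_{jk}$ with coefficient $\pm c_j$. By a union bound, some two values lie within $s$ of each other with probability at most $K_1s$. An assignment with reduced cost $\tilde r$ therefore differs from the $c$-optimal one with probability at most $\inf_{s>0}(K_1s+\mathbb E\tilde r/s)=2\sqrt{K_1\mathbb E\tilde r}$. Applying this to both actions gives

$$
\mathbb E\|y\|_1\le4J\sqrt{K_1\mathbb EH}. \tag{22}
$$

Put $\bar w=\frac14\min\{\varphi,\lambda_0\min_jp_j\}$, $P=\varphi/\bar w$ and $w_j=c_j\rho_{j1}$. Packet 1 can be served by BS $j$ whenever $w_j\le4\bar w$. We distinguish two cases.

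Suppose first that $\max_j\pi_j\le P$. Let $j$ and $k$ be BSs with the largest and smallest corrections. Put $\omega=\pi_j-\pi_k$ and $\tau=\omega/(1+P)\le1$. If $\omega>0$, consider the event that

- $w_j\in[\bar w,2\bar w]$;
- $1+\tau/2\le w_k/w_j<1+\tau$;
- all other required energies exceed one.

Its probability is at least $K_2\tau$. On this event, serving packet 1 by BS $j$ is $c$-optimal. It is not $\lambda$-optimal, because $(1+\pi_k)w_k<(1+\pi_j)w_j$. Hence $r\ge\bar w\tau/2$ on the event, and $\mathbb EH\ge\mathbb Er\ge K_3\omega^2$.

For the constant vector $\pi'=\pi_j\mathbf 1$, (8) gives $N_{\pi'}(y)\le|\pi'\cdot y|$. By (7) and (9),

$$
N_\pi(y)\le|\pi\cdot y|+2\omega\|y\|_1\le H+2\omega\|y\|_1 .
$$

Together with (22), this gives $\mathbb EN_\pi(y)\le K_4\mathbb EH$.

Suppose next that $\pi_j>P$ for some $j$. With probability at least $K_5$, we have $w_j\in[\bar w,2\bar w]$ and all other required energies exceed one. The $\lambda$-optimal action then drops packet 1, so $r\ge2\bar w$. Thus $\mathbb EH\ge2\bar wK_5$.

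If $\pi_l\le0$, then $(\pi_ly_l)^-\le1$. If $\pi_l>0$, then $(\pi_ly_l)^-\le\lambda_lx_l$. Comparison with idling gives $\lambda\cdot x\le K\varphi$. By (7) with $\pi'=0$,

$$
N_\pi(y)\le\pi\cdot y+2\sum_l(\pi_ly_l)^-\le H+2(J+K\varphi).
$$

Hence $\mathbb EN_\pi(y)\le K_6\mathbb EH$, which proves part 2.

*Model M3.* The quantities $y$, $r$, $r^*$ and $H$ are sums over packets, so it suffices to consider one packet. If the two options involve at most one BS, then $N_\pi(y)=|\pi\cdot y|\le H$. Otherwise $y=w^*\mathbf 1_k-w\mathbf 1_j$, where $w^*-w=r^*-r$. Writing $y=w(\mathbf 1_k-\mathbf 1_j)+(r^*-r)\mathbf 1_k$ gives

$$
N_\pi(y)\le w|\pi_k-\pi_j|+\Gamma|r^*-r|\le|\pi\cdot y|+2\Gamma(r+r^*)\le3\Gamma H .
$$

### E. Proofs of Theorems 3 and 4

We construct the input together with a reference schedule of capacity $B$. The construction uses only the policy's *expected* behavior, so the input is deterministic. Fix $c=\frac12\mathbf 1$ and $m=\lfloor B/2\rfloor\ge B/4$. Initial slots without traffic bring the reference levels to $B/2$. The remaining input consists of rounds.

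*A round.* For $m$ slots, one packet can be served with consumption $x^{(0)}$ at a BS $j$, served with consumption $x^{(1)}$ at another BS $k$, or dropped at cost one. The arrivals equal $x^{(0)}$. Let $a$ be the expected fraction of these slots in which the policy uses option 1.

- If $a\ge1/2$, the reference uses option 0 throughout, and we set $a^*=0$.
- Otherwise, the reference uses option 1 throughout, and we set $a^*=1$. Then $m$ further slots follow, in which option 1 is unavailable and the arrivals equal $x^{(1)}$. The reference uses option 0 in these slots.

A round has at most $2m$ slots. The reference never buys energy or overflows, and it ends the round with all levels at $B/2$.

For accounting, we replace each drop by option 0 paid for entirely with grid energy. In every construction below, this does not increase the policy's cost. Let $g,o\in\mathbb R_+^J$ be the policy's expected purchases and overflows in the round. Put $Z=b^*-\mathbb Eb\in[-C,B]^J$, $v=x^{(0)}-x^{(1)}$ and $s=a^*-a$. Over the round,

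$$
Z'=Z+msv-g+o,\qquad\tfrac12\le|s|\le1. \tag{23}
$$

Each unit purchased or overflowed has reduced cost $1/2$.

*Proof of Theorem 4.* We adapt the exchange rate to the policy's state, in the spirit of the instability result of [11]. Put $Y=Z+2C\mathbf 1\in[C,3C]^2$, and take

$$
x^{(0)}=\frac{Y_2}{\|Y\|_2}\mathbf 1_1,\qquad x^{(1)}=\frac{Y_1}{\|Y\|_2}\mathbf 1_2 .
$$

Then $v$ is a unit vector orthogonal to $Y$. By (23), $0\le Y+msv\le Y'+g$ entrywise. Therefore

$$
\|Y'\|_2+\|g\|_1\ge\sqrt{\|Y\|_2^2+m^2/4}\ge\|Y\|_2+\frac{m^2}{36C}.
$$

Since $Y$ is bounded, the expected purchases in $T$ slots are at least $BT/(288C)-O(1)$.

If serving is free, the input belongs to M3 and the reference pays nothing. This proves part 2. For part 1, give each serving option the cost $f=(1-\|x\|_1)/2$. Both options then have zero reduced cost. By (5), the reference pays at most $\sum_tD^t(c)+B$. Hence $G_B^*\le B$ and $D^*\le\sum_tD^t(c)+B$. The policy pays at least $\sum_tD^t(c)$ plus half its purchases, which proves part 1.

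*Proof of Theorem 3.* Constants in $O(\cdot)$ terms involving $\epsilon$ depend only on $J$ and $\delta$. Put $\nu=8\delta$ and $U=\ln(1/\epsilon)/(4\nu)$. Suppose the claimed bound fails. Then $C+B\le(J-1)mU/2$, so there is always a pair of BSs with $|Z_j-Z_k|\le mU/2$.

Select such a pair and put $u=(Z_j-Z_k)/m$. Keep the pair until a round ends with $|u|>U$, and then select again.

Let $\psi(u)=20\epsilon\nu^{-2}\cosh(\nu u)$ for $|u|\le U+2$, extended by its tangent lines. Then $|\psi'|=O(\epsilon^{3/4})$ everywhere, and $\psi(u)=O(\epsilon^{3/4})(1+|u|)$. Before each round, label the pair so that $u\ge0$. Put $p=2\psi'(u)$, and take

$$
x^{(0)}=(1-2p)\mathbf 1_j,\qquad x^{(1)}=\mathbf 1_k,
$$

with free service. For small $\epsilon$, this input belongs to M3, and option 1 has reduced cost $p$.

Let $X$ be the policy's expected total reduced cost in the round, minus $1+\delta$ times that of the reference. Then

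$$
X\ge-pms-\delta pma^*+\tfrac12\|g-o\|_1 .
$$

We also have

$$
\psi(u+2s)-\psi(u)-ps-\delta pa^*\ge5\epsilon. \tag{24}
$$

Indeed, if $a^*=0$, this follows from $\psi''\ge20\epsilon$ on $[-U-2,U+2]$ and $|2s|\ge1$. If $a^*=1$, then $2s\ge1$, and the left side is at least

$$
\tfrac12\psi''(u)-\delta p=10\epsilon\cosh(\nu u)-5\epsilon\sinh(\nu u)\ge5\epsilon .
$$

For the current pair, define

$$
\Phi(Z)=m\psi(u)+\epsilon^{2/3}\Big(\frac{\|Z\|_2^2}m-\frac{mu^2}2\Big).
$$

The move $Z\mapsto Z+ms(\mathbf 1_j-\mathbf 1_k)$ changes $u$ by $2s$ and leaves the second term unchanged. The actual move (23) differs from it by at most $2pm+\|g-o\|_1$ in $\|\cdot\|_1$. On the cube $\|Z\|_\infty\le C+B+m$, we have $\|\nabla\Phi\|_\infty=O(\epsilon^{2/3}\ln(1/\epsilon))$. For small $\epsilon$, this bound is at most $1/2$, and its product with $2p$ is at most $\epsilon$. By (24), every round therefore satisfies

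$$
X+\Phi(Z')-\Phi(Z)\ge4\epsilon m .
$$

Selecting a new pair when $|u|>U$ changes $\Phi$ by at least $m(\frac38\epsilon^{2/3}u^2-\psi(u))$, which is nonnegative for small $\epsilon$. Since $\Phi$ is bounded, we conclude that $\sum X\ge2\epsilon T-O(1)$.

On the other hand, competitiveness, the inequality $D^*\ge\sum_tD^t(c)$ and (5) imply $\sum X\le\epsilon T+o(T)$. This is a contradiction.
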